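\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The fundamental gap of triangles without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a domain $\Omega$ with diameter $d$ and Dirichlet eigenvalues $\lambda_1<\lambda_2\le\cdots$, let $\xi(\Omega)=d^2(\lambda_2-\lambda_1)$. Lu and Rowlett proved that $\xi(T)\ge 64\pi^2/9$ for every triangle $T$, with equality only when $T$ is equilateral. Their proof treats almost all triangles by finite element computation. We give a short proof that can be checked by hand. It uses one Neumann bracketing, one $2\times2$ matrix, and the concavity of $\lambda_1+\lambda_2$ under linear deformation. We also give a brief proof of their estimate for collapsing simplices.
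\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1<\lambda_2$ be the two lowest Dirichlet eigenvalues of a bounded convex domain $\Omega\subset\R^n$ of diameter $d$. The \emph{gap function}
$$\xi(\Omega)=d^2(\lambda_2-\lambda_1)$$
is unchanged by scaling. Andrews and Clutterbuck \cite{ac} proved that $\xi\ge3\pi^2$, and long thin boxes show that this constant is sharp. Thin simplices, by contrast, have a large gap.

\begin{theorem}[Lu--Rowlett \cite{lr}]\label{th:simplex}
Let $Y$ be an $(n-1)$-simplex, $n\ge2$, and let $X$ be an $n$-simplex with base $Y$ whose apex lies at height $h$ above a point of $Y$. Then $\xi(X)\ge Ch^{-4/3}$, where $C>0$ depends only on $n$ and $Y$.
\end{theorem}

Our main subject is the sharp bound in the plane, conjectured by Antunes and Freitas \cite{af}.

\begin{theorem}[Lu--Rowlett \cite{lr}]\label{th:main}
Every triangle $T$ satisfies
$$\xi(T)\ge\frac{64\pi^2}{9},$$
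and equality holds if and only if $T$ is equilateral.
\end{theorem}

For triangles of unit diameter, the argument of \cite{lr} is analytic when the height is at most $0.005$, or when the apex is within $0.0004$ of the equilateral position. All other triangles are covered by a continuity estimate and finite element computations on a very fine grid. We know of no earlier proof that avoids such a computation.

Our starting point is the identity
$$\lambda_2-\lambda_1=(\lambda_1+\lambda_2)-2\lambda_1 .$$
In suitable coordinates on the space of triangles, the normalized sum $\lambda_1+\lambda_2$ is concave, while each trial function bounds the normalized $\lambda_1$ by an affine function. An estimate at a few triangles therefore spreads to their convex hull. This way of bounding eigenvalue sums is the ``method of the unknown trial function'' of Laugesen and Siudeja \cite{ls}. They proposed using it with the identity above to prove Theorem \ref{th:main}, and reported that they had not succeeded. We supply two estimates which make it work: one for all triangles of height at most $5/13$, and one along an arc of isosceles triangles starting at the equilateral one. The second is a form of the truncation method for lower bounds of Bazley and Fox \cite{bf}. Our upper bounds come from transplanted eigenfunctions and inscribed sectors, as in \cite{ps,siu}.

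The proof of Theorem \ref{th:main} uses no result of \cite{lr}. Besides the min--max principle and the explicit spectra of sectors and of the equilateral and right isosceles triangles, it relies on the following facts.

\begin{enumerate}
\item[(F1)] Steiner symmetrization does not increase $\lambda_1$ \cite[Note A]{ps}. By its continuous version, among triangles with given diameter $d$ and given area, $\lambda_1$ is largest for the one with two sides of length $d$ \cite[Lemma 4.1]{siu}.
\item[(F2)] For $\nu>0$, the first positive zero of the Bessel function $J_\nu$ satisfies \cite{qw}
$$\nu+1.8557\,\nu^{1/3}<j_{\nu,1}<\nu+1.8558\,\nu^{1/3}+1.0332\,\nu^{-1/3}.$$
In particular $j_{16,1}>20$. Also $j_{8,1}>12.22$ and $j_{8,2}>16.03$ \cite[Table 9.5]{as}.
\item[(F3)] For $c>0$ and $f\in H^1(0,\infty)$ one has $\int_0^\infty (f'^2+ctf^2)\,dt\ge c^{2/3}\int_0^\infty f^2dt$. Indeed, the best constant is $1.018\ldots\,c^{2/3}$, given by the first zero of $\mathrm{Ai}'$ \cite[Table 10.13]{as}.
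\end{enumerate}

We prove Theorem \ref{th:simplex} in \S2, which is independent of the rest. Thin triangles are handled in \S3. In \S4 we set up the concavity argument and record the integrals we need, and in \S5 we treat the isosceles arc. The proof of Theorem \ref{th:main} is completed in \S6.

\section{The gap of collapsing simplices}

As in \cite{lr}, we localize the ground state by comparing vertical slices with an inscribed prism. A Poincar\'e inequality then finishes the proof at once. Here $c$ and $C$ denote positive constants depending only on $n$ and $Y$.

\begin{proof}[Proof of Theorem \ref{th:simplex}]
Let $\phi_1,\phi_2$ be orthonormal eigenfunctions. The probability measure $d\mu=\phi_1^2\,dx$ is log-concave \cite{bl}. For any such measure and any point $p$,
$$\operatorname{Var}_\mu f\le C\Big(\int|x-p|\,d\mu\Big)^2\int|\nabla f|^2d\mu .$$
This is the inequality of Kannan, Lov\'asz and Simonovits \cite{kls} in Bobkov's form \cite[Theorem 1.2]{bob}, combined with the equivalence of first and second moments \cite{bor}. Taking $f=\phi_2/\phi_1$ gives
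\begin{equation}\label{kls}
\lambda_2-\lambda_1\ge c\Big(\int|x-p|\,d\mu\Big)^{-2}.
\end{equation}
In particular $\xi(X)\ge c$, so we may assume that $\delta:=h^{2/3}\le1/2$.

Let $p\in Y$ be the foot of the apex, and let $x'$ be the projection of $x$ to $Y$. The vertical slice over $x'$ has length at most $h(1-|x'-p|/\operatorname{diam}Y)$. On the other hand, $X$ contains the prism with base $p+\delta(Y-p)$ and height $h(1-\delta)$. Hence
$$\frac{\pi^2}{h^2}\int\Big(1+\frac{2|x'-p|}{\operatorname{diam}Y}\Big)d\mu\le\lambda_1\le\frac{\pi^2}{h^2(1-\delta)^2}+\frac{\lambda_1(Y)}{\delta^2}\le\frac{\pi^2+C\delta}{h^2}.$$
It follows that $\int|x-p|\,d\mu\le C\delta+h\le Ch^{2/3}$, and \eqref{kls} proves the theorem.
\end{proof}

\section{Theorem \ref{th:main} holds for thin triangles}

From now on $T$ has vertices $(0,0)$, $(1,0)$ and $(x,h)$, and we put
$$z=x^2+h^2.$$
Every triangle is similar to one with $1/2\le x<1$ and $x^2<z\le1$, and such a triangle has diameter one. In this section we write $m=1/h$ and $w=m^{1/3}$.

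\subsection{Lower bounds for the first two eigenvalues}
The first lemma is the rhombus bound of Hooker and Protter \cite{hp}, transferred to triangles as in \cite{fs}. We include a proof.

\begin{lemma}\label{hp}
A triangle with base $b$ and height $H$ has $\lambda_1\ge\pi^2(1/b+1/H)^2$.
\end{lemma}

\begin{proof}
Two Steiner symmetrizations turn the triangle into the rhombus $|\alpha t|+|\beta y|<\pi$, where $\alpha=2\pi/b$ and $\beta=2\pi/H$. With $k=(\alpha+\beta)/2$, the vector field
$$F=\frac{k\,(\sin\alpha t,\ \sin\beta y)}{\cos\alpha t+\cos\beta y}$$
satisfies $\operatorname{div}F-|F|^2=k^2$ there. Thus $0\le\int|\nabla u+uF|^2=\int|\nabla u|^2-k^2\int u^2$ for every compactly supported $u$.
\end{proof}

\begin{lemma}\label{cut}
Let $1/2\le x<1$ and $\sigma=\max\{1/2,\ 0.27w\}$. Suppose that $m+\sigma+\frac12<k\le 2m$ and
\begin{equation}\label{cond}
\big(k-m-\sigma-\tfrac12\big)\sqrt{1-m^2/k^2}\le1 .
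\end{equation}
Then $\lambda_2\ge\pi^2k^2$.
\end{lemma}

\begin{proof}
Use coordinates $(t,y)$, and cut $T$ along the vertical lines at
$$t_1=\frac{xm+\sigma}{k},\qquad t_2=1-\frac{(1-x)m+1/2}{k}.$$
Let $u\in C_c^\infty(T)$, extended by zero. We show that, under one linear condition on $u$, the inequality $\int|\nabla u|^2\ge\pi^2k^2\int u^2$ holds on each of the three pieces.

Reflect the restriction of $u$ to $\{t>t_2\}$ evenly across $t=t_2$. The result is supported in a triangle with base $2(1-t_2)$ and height $(1-t_2)h/(1-x)$, and Lemma \ref{hp} gives the inequality. The same argument applies to $\{t<t_1\}$ if $\sigma=1/2$.

Suppose instead that $\sigma=0.27w>1/2$, and put $\mu=xm$. Then $\mu\ge w^3/2>1.7w$. The vertical slice at $t$ has length at most $t/\mu$, and $t^{-2}\ge t_1^{-2}+2(t_1-t)t_1^{-3}$. By the Poincar\'e inequality on vertical slices and (F3) on horizontal ones, the Rayleigh quotient on $\{t<t_1\}$ is at least
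$$\frac{\pi^2}{t_1^2}\Big(\mu^2+(2/\pi)^{2/3}\mu^{4/3}\Big)\ge\frac{\pi^2}{t_1^2}\big(\mu^2+0.587\mu w\big)\ge\frac{\pi^2(\mu+0.27w)^2}{t_1^2}=\pi^2k^2 .$$

The middle piece lies in the rectangle $(t_1,t_2)\times(0,h)$, and $u$ vanishes on its horizontal sides. If $u$ is orthogonal to $\sin(\pi y/h)$ on this rectangle, its Rayleigh quotient there is at least
$$\pi^2\min\{4m^2,\ m^2+(t_2-t_1)^{-2}\}.$$
The hypotheses say that this is at least $\pi^2k^2$.
\end{proof}

For $h=1/4$, Lemma \ref{hp} and Lemma \ref{cut} with $k=25/4$ give
\begin{equation}\label{quarter}
\lambda_1+\lambda_2\ge\pi^2\big(25+(25/4)^2\big)>64\pi^2\qquad(h=1/4).
\end{equation}

\subsection{The gap}

\begin{proposition}\label{thin}
If $T$ has diameter one and $h\le5/13$, then $\xi(T)>64\pi^2/9$.
\end{proposition}

\begin{proof}
Write $h=\sin2\theta$, so that $\tan\theta\le1/5$. By (F1), $\lambda_1$ is at most the first eigenvalue of the isosceles triangle with unit legs and aperture $2\theta$. That triangle contains a sector of the same aperture and radius $\cos\theta$, so $\sqrt{\lambda_1}\le j_{\pi/2\theta,1}/\cos\theta$. Put $s=\theta^{-1}\sin\theta\in(0.993,1)$. Since $1/(2\theta)=ms\cos\theta$ and $\cos^2\theta\ge25/26$, (F2) gives
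$$\frac{\sqrt{\lambda_1}}{\pi}\le ms+\frac{0.8652\,w\,s^{1/3}}{\cos^{2/3}\theta}+\frac{0.2246}{w\,s^{1/3}\cos^{4/3}\theta}\le K:=m+0.877w+\frac{0.232}{w}.$$
It remains to find $k$ as in Lemma \ref{cut} with $k^2-K^2>64/9$. Note that $m\ge2.6$ and $w>1.375$.

If $w\le1.88$, take $k=m+2.19$. The left side of \eqref{cond} is at most $1.19\sqrt{1-(2.6/4.79)^2}<1$. Moreover,
$$k^2-K^2\ge4.36-1.234w^2+4.38w^3-1.754w^4 .$$
This polynomial is concave on $[1.375,1.88]$, and it exceeds $7.14>64/9$ at both endpoints.

If $w\ge1.88$, take $k=m+0.877w+0.56$, so that $k-m\le1.175w$. The left side of \eqref{cond} is at most
$$(0.607w+0.06)\sqrt{2(k-m)/m}\le0.639\sqrt{2.35}<1 .$$
Moreover, $k^2-K^2\ge2K(k-K)\ge2\cdot8.29\cdot0.436>64/9$.

In both cases $m+\sigma+\frac12<k\le2m$, so Lemma \ref{cut} applies.
\end{proof}

\section{Linear deformations of the equilateral triangle}

\subsection{Concavity}
Regard
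$$\Phi=\frac{h^2(\lambda_1+\lambda_2)}{\pi^2},\qquad\Psi=\frac{h^2\lambda_1}{\pi^2}$$
as functions of $(x,z)$ on the convex set $\{z>x^2\}$. Theorem \ref{th:main} asserts that
\begin{equation}\label{goal}
\Phi-2\Psi>\tfrac{64}{9}h^2=\tfrac{64}{9}(z-x^2)
\end{equation}
for $1/2\le x<1$ and $z\le1$, except at the equilateral point $(1/2,1)$, where equality holds.

Let $D=\{(X,Y):0<X<\pi,\ |Y|<X\}$. Norms and inner products below are those of $L^2(D)$. Map $D$ linearly onto $T$ by sending $(\pi,-\pi)$ to $(1,0)$ and $(\pi,\pi)$ to $(x,h)$. For $u\in H^1_0(D)$ with $\|u\|=1$, the Rayleigh quotient on $T$, multiplied by $h^2/\pi^2$, becomes
\begin{equation}\label{L}
L_u(x,z)=(1-2x+z)\|u_X\|^2+2(1-z)\la u_X,u_Y\ra+(1+2x+z)\|u_Y\|^2 .
\end{equation}
This is affine in $(x,z)$. We have $\Psi\le L_u$, and $\Phi$ is the minimum of $L_u+L_v$ over orthonormal pairs $u,v$. Hence \emph{$\Phi$ is concave}. The middle term of \eqref{L} vanishes when $u$ is even in $Y$.

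\subsection{The spectrum of the equilateral triangle}
Put $\pa=\frac32\pa_Y$ and define the quadratic forms
$$b(u)=\|\pa u\|^2,\qquad a(u)=\tfrac34\|u_X\|^2+b(u).$$
On the isosceles triangles $z=1$,
\begin{equation}\label{iso}
L_u(x,1)=\tfrac83(1-x)\big(a(u)+\eps b(u)\big),\qquad\eps=\frac{4x-2}{3(1-x)} .
\end{equation}
Thus $a$ describes the equilateral triangle. By Lam\'e's formula (see \cite{pin} or the appendix of \cite{ls}), its eigenvalues are $i^2+ij+j^2$. The eigenfunctions even in $Y$ correspond to $i\ge j\ge1$, and the odd ones to $i>j\ge1$. So the even spectrum begins $3,7,12$, and the odd spectrum begins $7,13$. In particular, the equilateral triangle has $\xi=64\pi^2/9$.

The first two even eigenfunctions are
\begin{align*}
f_1&=2\sin X\cos Y-\sin2X,\\
f_2&=\sin X\cos\tfrac{5Y}3+\sin2X\cos\tfrac{4Y}3-\sin3X\cos\tfrac Y3,
\end{align*}
with $\|f_1\|^2=3\pi^2/2$ and $\|f_2\|^2=3\pi^2/4$. Let $e_i=f_i/\|f_i\|$, and let $E_i=\frac23\int_0^Ye_i\,dY$, so that $\pa E_i=e_i$. We need the $2\times2$ Gram matrices
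$$B_{ij}=\la\pa e_i,\pa e_j\ra,\qquad C_{ij}=\la\pa^2e_i,\pa^2e_j\ra,\qquad N_{ij}=\la E_i,E_j\ra .$$

\begin{lemma}\label{int}
With $\tau=59049/(6400\pi^2)$,
\begin{gather*}
B_{11}=\tfrac32,\qquad B_{12}=\frac{19683\sqrt2}{3584\pi^2}\approx0.78693,\qquad B_{22}=\tfrac72-\tau\approx2.56517,\\
C_{11}=\tfrac{27}8,\qquad C_{22}=\tfrac{21}4B_{22}\approx13.46714,\\
N_{11}=\tfrac{31}{54}+\tfrac{2\pi^2}{81}\approx0.81777,\qquad N_{22}=\tfrac{147}{100}-\tfrac{21}{25}\tau\approx0.68474,\\
N_{12}=-\frac{2187\sqrt2}{\pi^2}\Big(\frac{\sqrt3\,\pi}{4480}-\frac{27}{100352}\Big)\approx-0.29631 .
\end{gather*}
Consequently $R=C-B^2$ and $S=B-N^{-1}$ satisfy $\tr R<6.78$ and $\tr S<0.884$.
\end{lemma}

\begin{proof}
Integrate first in $Y$. The $(1,1)$ entries follow from
$$\|\pa_Yf_1\|^2=\|\pa_Y^2f_1\|^2=\pi^2,\qquad\|2\sin X\sin Y-Y\sin2X\|^2=\tfrac{31}{16}\pi^2+\tfrac1{12}\pi^4 .$$

Write $f_2=\sum_{l=1}^3\kappa_l\sin lX\cos p_lY$, with $\kappa=(1,1,-1)$ and $p=(\frac53,\frac43,\frac13)$. For $q=p_l\pm p_{l'}$, the integral $\int_0^\pi\sin lX\,\sin l'X\,q^{-1}\sin qX\,dX$ equals $\pi^2/4$ if $q=0$, vanishes if $q$ is a nonzero integer, and otherwise equals
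$$\frac34\Big(\frac1{q^2-(l-l')^2}-\frac1{q^2-(l+l')^2}\Big).$$
So the three terms of $f_2$ have Gram matrix $\frac{\pi^2}4I+\frac{27}4\Gamma$, where
$$\Gamma=\begin{pmatrix}-9/1600&-9/80&27/640\\-9/80&9/320&-27/400\\27/640&-27/400&81/320\end{pmatrix}.$$
Summing its entries with weights $p_l^2$ and $p_l^2p_{l'}^2$ gives $B_{22}$ and $C_{22}$. Replacing $\cos p_lY$ by $\sin p_lY$ reverses the signs of the diagonal entries of $\Gamma$ and of $\Gamma_{23}=\Gamma_{32}$. The weights $1/(p_lp_{l'})$ then give $N_{22}$.

For the mixed entries, note that $f_1\perp f_2$, that $-\pa_Y^2f_1=f_1+\sin2X$, and that $\int_0^Yf_1\,dY=-\pa_Y\big(f_1-\frac12(X^2-Y^2)\sin2X\big)$. After an integration by parts, $B_{12}$ and $N_{12}$ reduce to
$$\la\sin2X,f_2\ra=\int_0^\pi\sin2X\Big(\tfrac{27}{20}\cos\tfrac{2X}3-\tfrac{18}5\cos\tfrac{8X}3+\tfrac94\cos\tfrac{10X}3\Big)dX=\frac{6561}{1792}$$
and
\begin{align*}
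\la\tfrac12(X^2-Y^2)\sin2X,f_2\ra&=2\sum_l\frac{\kappa_l}{p_l^3}\int_0^\pi\sin2X\sin lX\,(\sin p_lX-p_lX\cos p_lX)\,dX\\
&=\frac{3^{10}\sqrt3\,\pi}{35840}-\frac{3^{13}}{802816}.
\end{align*}
These values give $\tr R\approx6.7735$ and $\tr S\approx0.8830$.
\end{proof}

\subsection{Reference values of $\Phi$}
The right isosceles triangle $(x,z)=(\frac12,\frac12)$ has $\lambda_1=10\pi^2$ and $\lambda_2=20\pi^2$, so $\Phi=15/2$ there. The points $(\frac34,\frac34)$ and $(1,\frac43)$ are halves of equilateral triangles, and the odd eigenvalues $7,13$ give $\Phi=20/3$ and $\Phi=80/9$ respectively. By concavity,
\begin{equation}\label{right}
\Phi(x,x)\ge\tfrac{55}6-\tfrac{10}3x\quad(\tfrac12\le x\le\tfrac34),\qquad
\Phi(\tfrac67,1)\ge\tfrac47\cdot\tfrac{20}3+\tfrac37\cdot\tfrac{80}9=\tfrac{160}{21}.
\end{equation}
By \eqref{quarter}, $\Phi\ge4$ when $h=1/4$. Interpolating in $z$ between this and $(\frac34,\frac34)$ gives
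\begin{equation}\label{v5}
\Phi(\tfrac34,\tfrac{11}{16})\ge\tfrac{16}3 .
\end{equation}
Finally, the triangle $(\cos\frac\pi8,1)$ lies in a sector of radius one and aperture $\pi/8$. By (F2), the two lowest eigenvalues of that sector are $j_{8,1}^2$ and $j_{8,2}^2$, so
\begin{equation}\label{v6}
\Phi(\cos\tfrac\pi8,1)\ge\pi^{-2}\sin^2\tfrac\pi8\,\big(j_{8,1}^2+j_{8,2}^2\big)>6.02 .
\end{equation}

\section{Theorem \ref{th:main} holds along an arc of isosceles triangles}

In this section $z=1$ and $1/2<x\le5/7$, which means $0<\eps\le1$ in \eqref{iso}. Let $\ell_1\le\ell_2$ be the two lowest eigenvalues of $a+\eps b$. On the span of $e_1,e_2$, this form has matrix
$$A=\operatorname{diag}(3,7)+\eps B .$$
Let $\rho_-<\rho_+$ be the eigenvalues of $A$, and put $g=\rho_+-\rho_-$ and $g_0=4+(B_{22}-B_{11})\eps$. Then $g-g_0=4B_{12}^2\eps^2/(g+g_0)$, where $2.477<4B_{12}^2<2.478$. This gives first $g-g_0\le0.31\eps^2$, then $g+g_0\le8+2.45\eps$, and therefore
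\begin{equation}\label{g}
\rho_+\le\Lambda:=7+2.75\eps,\qquad g\ge4+1.065\eps+\frac{0.3\eps^2}{1+0.3\eps}.
\end{equation}
The next lemma bounds how far $\ell_1+\ell_2$ can fall below $\rho_-+\rho_+$.

\begin{lemma}\label{trunc}
For $0<\eps\le1$ we have $\displaystyle\ell_1+\ell_2\ge\tr A-\frac{1.37\eps^2}{1+\eps}$.
\end{lemma}

\begin{proof}
We first discard the odd functions. The lowest odd eigenvalue of $a+\eps b$ is concave in $\eps\ge0$, and it equals $7$ at $\eps=0$. At $x=\cos\frac\pi8$ we have $1<\eps<7.43$, and half of $T$ lies in a sector of radius one and aperture $\pi/16$. The lowest odd eigenvalue there is thus at least
$$\frac{3(1+x)}{8\pi^2}\,j_{16,1}^2>29>7+2.75\eps .$$
By concavity it is at least $\Lambda$ for $0<\eps\le1$. Since $\rho_+\le\Lambda$, we conclude that $\ell_1,\ell_2$ are the two lowest even eigenvalues.

Let $u\in H^1_0(D)$ be even. Write $u=v+\psi$, where $v=c_1e_1+c_2e_2$ and $\psi\perp e_1,e_2$. Then $a(u)=a(v)+a(\psi)$ and $a(\psi)\ge12\|\psi\|^2$. With $\mu=12-\Lambda>0$, this gives
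\begin{equation}\label{split}
a(u)+\eps b(u)-\Lambda\|u\|^2\ge c^{\mathsf T}(A-\Lambda)c+2\eps\la\pa v,\pa\psi\ra+\mu\|\psi\|^2+\eps\|\pa\psi\|^2 .
\end{equation}

We write the cross term in two ways. Let $r$ be the component of $-\pa^2v$ orthogonal to $e_1,e_2$, and let $s$ be the component of $\pa v$ orthogonal to $E_1,E_2$. Since $\la E_j,\pa\psi\ra=-\la e_j,\psi\ra=0$,
$$\la\pa v,\pa\psi\ra=\la r,\psi\ra=\la s,\pa\psi\ra .$$
Since $\la-\pa^2e_i,e_j\ra=B_{ij}$ and $\la\pa e_i,E_j\ra=-\delta_{ij}$,
$$\|r\|^2=c^{\mathsf T}Rc,\qquad\|s\|^2=c^{\mathsf T}Sc .$$
Use the first expression with weight $1-t$ and the second with weight $t$, and complete both squares. The right side of \eqref{split} is then at least $c^{\mathsf T}(M-\Lambda)c$, where
$$M=A-\frac{\eps^2(1-t)^2}{\mu}R-\eps t^2S .$$

Let $m_1\le m_2$ be the eigenvalues of $M$. As $M\le A\le\Lambda$ and $|c|\le\|u\|$, we obtain $a(u)+\eps b(u)\ge m_1\|u\|^2$ for all even $u$. The same holds with $m_2$ when $c$ is orthogonal to the first eigenvector of $M$. Hence $\ell_1+\ell_2\ge\tr M$. Inserting the trace bounds of Lemma \ref{int} and optimizing in $t$,
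\[\tr A-(\ell_1+\ell_2)\le\frac{6.78\cdot0.884\,\eps^2}{0.884(5-2.75\eps)+6.78\eps}\le\frac{1.37\eps^2}{1+\eps}.\qedhere\]
\end{proof}

At $\eps=1$ the lemma gives
\begin{equation}\label{v1}
\Phi(\tfrac57,1)\ge\tfrac{16}{21}(14.065-0.685)>10.19 .
\end{equation}

\begin{proposition}\label{arc}
Let $1/2<x\le5/7$, and let $u$ be a unit vector in the span of $e_1,e_2$ with $a(u)+\eps b(u)=\rho_-$. Then
$$\Phi(x,1)-2L_u(x,1)>\tfrac{64}9(1-x^2).$$
\end{proposition}

\begin{proof}
Divide by $\frac83(1-x)$. The claim becomes
$$\ell_1+\ell_2-2\rho_->\tfrac83(1+x)=4+\eps-\frac{0.75\eps^2}{1+0.75\eps}.$$
Now $\tr A-2\rho_-=g$. By Lemma \ref{trunc} and \eqref{g}, it suffices to show that
$$0.065+\eps\Big(\frac{0.3}{1+0.3\eps}+\frac{0.75}{1+0.75\eps}-\frac{1.37}{1+\eps}\Big)>0 .$$
By Jensen's inequality, the first two fractions sum to at least $1.05/(1+\frac58\eps)$. After this substitution, multiplying by $(1+\eps)(1+\frac58\eps)$ leaves
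$$0.065-0.214375\,\eps+0.234375\,\eps^2,$$
whose discriminant is negative.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

By Proposition \ref{thin}, it remains to prove \eqref{goal} for $h>5/13$. Then $x<12/13<\cos\frac\pi8$. We divide this set into three regions. In the first two we use the identity
\begin{equation}\label{poly}
\tfrac{55}6-\tfrac{10}3x-\tfrac{16}3-\tfrac{64}9x(1-x)=\tfrac{64}9\big(x-\tfrac{23}{32}\big)\big(x-\tfrac34\big).
\end{equation}
This quantity is positive for $x\le5/7$, and is never less than $-1/576$.

\subsection{Acute triangles: $x\le5/7$ and $x\le z\le1$}
Fix $x$, and take $u$ from Proposition \ref{arc}, or $u=e_1$ if $x=1/2$. The function
$$z\longmapsto\Phi(x,z)-2L_u(x,z)-\tfrac{64}9(z-x^2)$$
is concave. At $z=1$ it is positive if $x>1/2$, and zero if $x=1/2$.

We have $a(u)\ge3$ and $a(u)+\eps b(u)\le3+\frac32\eps$. Hence $b(u)\le\frac32$, that is, $\|u_Y\|^2\le\frac23$. Also $L_u(x,1)\le L_{e_1}(x,1)=\frac83(2-x)$. By \eqref{L},
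$$L_u(x,x)=\tfrac12L_u(x,1)+2x\|u_Y\|^2\le\tfrac83 .$$
So \eqref{right} and \eqref{poly} show that the function is positive at $z=x$. This proves \eqref{goal} throughout the region, except at the equilateral point.

\subsection{Obtuse triangles: $x\le3/4$ and $z\le x$}
The ground state of the triangle $0<y<t<1$ is $\sin\pi t\sin2\pi y-\sin2\pi t\sin\pi y$. After normalization, the product of its two partial derivatives has integral $-64/9$. Rescaled to unit hypotenuse, it therefore has energy $5\pi^2-128/9$ in the direction of the hypotenuse, out of a total of $10\pi^2$. Transplant it linearly to $T$, with the hypotenuse going to the base. By symmetry there is no cross term, and we get
$$\Psi\le\tfrac52-\Big(5-\frac{128}{9\pi^2}\Big)(x-z)\le\tfrac52-3.55(x-z).$$

Put $s=x-\frac12\in[0,\frac14]$, so that $x-z=\frac14-s^2-h^2$. Interpolating $\Phi$ between $h=1/4$ and $z=x$, we find
$$\Phi-2\Psi-\tfrac{64}9h^2\ge-1+\big(h^2-\tfrac1{16}\big)\frac{\frac72-\frac{10}3s}{\frac3{16}-s^2}+7.1\big(\tfrac14-s^2-h^2\big)-\tfrac{64}9h^2 .$$
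The right side is affine in $h^2$, so we check the two ends. At $z=x$ it is at least $\frac13-\frac1{576}$, by \eqref{poly}. At $h=5/13$, its product with $\frac3{16}-s^2$ is at least
$$0.05-0.286s+7.1s^4 .$$
This is positive, because the tangent line at $s=0.216$ gives $7.1s^4\ge0.286s-0.047$.

\subsection{The remaining triangles}
Consider the six points $V_1,\dots,V_6$ in the table below. At parameter $t\in[0,1]$ along the segment from $V_5$ to $V_6$,
$$h^2\le\tfrac18+0.0215t+0.0303\,t(1-t)<0.1472<(5/13)^2 .$$
Every remaining point therefore lies in one of the two convex quadrilaterals $Q_1=V_1V_2V_3V_4$ and $Q_2=V_3V_5V_6V_4$.

We use the trial function $u=(e_1-ce_2)/\sqrt{1+c^2}$, with $c=1/6$ on $Q_1$ and $c=1/3$ on $Q_2$. By Lemma \ref{int}, the pair $(\|u_X\|^2,\|u_Y\|^2)$ is bounded by $(2.447,\,0.567)$ and $(3.021,\,0.505)$ respectively. Since $h^2\le z-2\eta x+\eta^2$ for every $\eta$, the quantity $2\Psi+\frac{64}9h^2$ is at most each of the affine functions
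\begin{align*}
W_1&=4.894(1-2x+z)+1.134(1+2x+z)+\tfrac{64}9\big(z-\tfrac32x+\tfrac9{16}\big),\\
W_2&=6.042(1-2x+z)+1.010(1+2x+z)+\tfrac{64}9\big(z-\tfrac53x+\tfrac{25}{36}\big).
\end{align*}
The lower bounds for $\Phi$ in the table are \eqref{right}, \eqref{v5}, \eqref{v6} and \eqref{v1}.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccc}
&V_1&V_2&V_3&V_4&V_5&V_6\\ \hline
(x,z)&(\frac57,1)&(\frac57,\frac57)&(\frac34,\frac34)&(\frac67,1)&(\frac34,\frac{11}{16})&(\cos\frac\pi8,1)\\
\Phi>&10.19&6.78&6.66&7.61&5.33&6.02\\
W_1<&10.18&6.43&6.25&7.58&&\\
W_2<&&&6.18&7.37&5.30&5.91
\end{array}
$$
The concave function $\Phi-W_i$ is positive at the vertices of $Q_i$, hence on all of $Q_i$. This proves \eqref{goal} in the last region and completes the proof of Theorem \ref{th:main}. \qed

\subsection{Concluding remarks}
The delicate point is the constant $0.065$ in Proposition \ref{arc}. It comes from $B_{22}-B_{11}>1$, that is, from $6400\pi^2>59049$. The same numerical inequality underlies the local minimality of the equilateral triangle in \cite{lr}. What carries it here over the whole interval $0<\eps\le1$ is the term $\eps\|\pa\psi\|^2$ in \eqref{split}, which absorbs part of the error caused by the deformation.

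The concavity argument applies to simplices in any dimension. Lemma \ref{trunc}, however, depends on Lam\'e's eigenfunctions, so our proof does not address the conjecture of \cite{lr} that the regular simplex minimizes $\xi$ among $n$-simplices for $n\ge3$.

\end{document}
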